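\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}

\title{Strong edge colorings of bipartite graphs with $\Delta^2$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coloring is \emph{strong} if every color class is an induced matching. Faudree, Gy\'arf\'as, Schelp, and Tuza conjectured that every bipartite graph of maximum degree $\Delta$ has a strong edge coloring with $\Delta^2$ colors. This is known asymptotically, and it is known exactly for the weaker uniquely restricted edge colorings. We prove the exact bound for large $\Delta$, apart from one local configuration: a counterexample has to contain $K_{m,m}$ with $m=\lceil(1-\varepsilon)\Delta\rceil$, and a second, almost complete bipartite graph of about the same order within distance two of it. In particular, the conjecture holds for all $K_{m,m}$-free bipartite graphs. Among these, the connected extremal graphs are the regular blow-ups of $C_8$, and all other connected graphs need only $\Delta^2-\Omega(\Delta)$ colors.
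\end{abstract}

\section{Introduction}

Every restricted type of matching gives rise to a chromatic index, and the one defined by induced matchings has received the most attention. We study its largest possible value for bipartite graphs of given maximum degree.

All graphs are finite and simple, and $N(v)$ is the neighborhood of a vertex $v$. Two distinct edges \emph{conflict} if they share an end or are joined by an edge, and they are \emph{compatible} otherwise. An \emph{induced matching} is a set of pairwise compatible edges. A matching is \emph{uniquely restricted}~\cite{GHL} if it is the only perfect matching of the subgraph induced by its vertices. The \emph{strong chromatic index} $\chi'_s(G)$ and the \emph{uniquely restricted chromatic index} $\chi'_{ur}(G)$ are the least numbers of matchings of the respective type that partition $E(G)$, so
\[
\chi'(G)\le\chi'_{ur}(G)\le\chi'_s(G).
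\]
A \emph{blow-up} of $C_8$ arises by replacing its vertices with non-empty independent sets and its edges with complete bipartite graphs.

\medskip\noindent
Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi'_s(G)\le\frac54\Delta^2$ for every graph $G$ of maximum degree $\Delta$. After a long line of work starting with Molloy and Reed~\cite{MR}, Cheng and Wang~\cite{CW} recently proved this for $\Delta\ge1275$. For bipartite graphs, Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST,FSGT} conjectured
\begin{equation}\label{conj}
\chi'_s(G)\le\Delta^2 .
\end{equation}
They showed that such a graph has an induced matching of size at least $|E(G)|/\Delta^2$. Both bounds are attained by $K_{\Delta,\Delta}$, and by the $\Delta$-regular blow-ups of $C_8$, which have $2\Delta^2$ edges and no induced matching of size three. Baste, Rautenbach, and Sau~\cite{BRS} proved the relaxation $\chi'_{ur}(G)\le\Delta^2$ of (\ref{conj}). They also showed that it improves to $\Delta^2-\Delta$ for connected bipartite graphs other than $K_{\Delta,\Delta}$ when $\Delta\ge4$.

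Steger and Yu~\cite{SY} verified (\ref{conj}) for $\Delta=3$, and Adnan and Wang~\cite{AW} did so for graphs without an induced subdivided claw $S_{1,1,3}$. Excluding a complete bipartite graph of fixed order saves a logarithmic factor~\cite{BBDX}. For all bipartite graphs and large $\Delta$, the bounds $1.676\Delta^2$ and $1.6255\Delta^2$ were obtained in~\cite{HYY} and~\cite{DHJKV}. The work closest to ours is that of Luo, Yu, and Zhou~\cite{LYZ}. They proved the fractional version of (\ref{conj}), and $\chi'_s(G)\le\Delta^2+O(\Delta^{7/4}\sqrt{\log\Delta})$.

\medskip\noindent
We remove the error term altogether, unless $G$ contains two almost complete copies of $K_{\Delta,\Delta}$ next to each other. We do not settle this remaining case. Our result allows arbitrarily many subgraphs that are arbitrarily close to the extremal graphs. For graphs without $K_{(1-\varepsilon)\Delta,(1-\varepsilon)\Delta}$, we obtain both the bound (\ref{conj}) and an analogue of the improvement in~\cite{BRS}.

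The precise statements are in Section~\ref{sec:main}. In Section~\ref{sec:loose} we show that, away from near-extremal subgraphs, almost all edges see one of three local patterns. In Section~\ref{sec:pieces} we color a near-extremal subgraph exactly, saving a number of colors proportional to the number of edges that leave it. In Section~\ref{sec:round} we show that each of the three patterns produces spare colors in the random star forests of~\cite{LYZ}. Section~\ref{sec:proof} combines these ingredients, and Section~\ref{sec:end} lists some open problems. The general plan of coloring the dense parts last by random permutations goes back to Molloy and Reed~\cite{MRbook}.

\section{Upper bounds on $\chi'_s(G)$}\label{sec:main}

Let $0<\varepsilon\le\frac1{10}$ and $m=\lceil(1-\varepsilon)\Delta\rceil$. A \emph{near-biclique} is a non-empty subgraph of minimum degree at least $m$ with at most $\Delta$ vertices in each partite set.

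\begin{theorem}\label{thm1}
For every $\varepsilon$ there is $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$. Let $G$ be a bipartite graph of maximum degree at most $\Delta$ in which no subgraph $K_{m,m}$ is within distance two of a near-biclique disjoint from it. Then $\chi'_s(G)\le\Delta^2$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\varepsilon$ there are $c'>0$ and $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$. Let $G$ be a connected $K_{m,m}$-free bipartite graph of maximum degree at most $\Delta$. If $G$ is a $\Delta$-regular blow-up of $C_8$, then $\chi'_s(G)=\Delta^2$. Otherwise, $\chi'_s(G)\le\Delta^2-c'\Delta$.
\end{theorem}

Deleting a vertex from a balanced regular blow-up of $C_8$ leaves a graph that needs at least $\Delta^2-\Delta/2$ colors. Hence Theorem~\ref{thm2} is best possible up to the value of $c'$.

We first reduce both theorems to regular graphs. Attach pendant vertices until all original vertices have degree $\Delta$. Then repeatedly take two copies of the current graph and join the two copies of each vertex of degree less than $\Delta$. In each step the new edges form a matching, and vertices from different copies have at most two common neighbors. So every $K_{3,3}$ and every near-biclique of the final graph lies in a copy of $G$. Every other vertex has only one neighbor in the copies of $G$, and thus the hypothesis of Theorem~\ref{thm1} is preserved. If $G$ is connected and not $\Delta$-regular, then every component of the final graph has a vertex in no $K_{3,3}$. For the second assertion of Theorem~\ref{thm2}, it therefore suffices to consider regular $K_{m,m}$-free graphs in which no component is a blow-up of $C_8$ with all classes of size at least three. The first assertion follows from Theorem~\ref{thm1}.

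From now on $G$ is $\Delta$-regular with partite sets $X$ and $Y$, and
\[
D=\Delta^2,\qquad \theta=10^{-4}.
\]
The constants in $O(\cdot)$ are absolute. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and all constants chosen before $b$. The degree $\Delta$ is large in terms of all constants, and $o(\cdot)$ refers to $\Delta\to\infty$. An event holds \emph{with very high probability} if its failure probability is smaller than every negative power of $\Delta$.

We need two simple lemmas. The second is a weighted version of the frugality condition of~\cite{HMR}.

\begin{lemma}\label{lem:list}
Let $\mathcal B$ be a family of subsets of size at least two of a finite set of items, and let every item have a list of at least $K$ colors. If $\sum_{B\in\mathcal B,\,B\ni a}(4/K)^{|B|-1}\le\frac12$ for every item $a$, then the items can be colored from their lists so that no member of $\mathcal B$ is monochromatic.
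\end{lemma}
\begin{proof}
Color at random, and let $z_B=(4/K)^{|B|-1}$. The set $B$ is monochromatic with probability at most $z_B2^{-|B|}\le z_B\prod_{a\in B}\prod_{B'\ni a}(1-z_{B'})$, so the Lov\'asz Local Lemma applies.
\end{proof}

\begin{lemma}\label{lem:overfull}
Let $(w_P)$ be a family of weight functions from a finite set of items to $[0,5\theta]$, with $\sum_Pw_P(a)\le5$ for every $a$ and $\sum_aw_P(a)\le W$ for every $P$. There is a family of \emph{overfull} sets, each with at least two items, such that
\begin{enumerate}[(i)]
\item a set without an overfull subset has weight at most $32\theta$ under every $w_P$, and
\item for every item $a$ and $0<z\le\theta/(6W)$, the sum of $z^{|B|-1}$ over all overfull sets $B\ni a$ is $O(Wz)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $P$ and $i\ge0$, let $I$ be the set of items with $2^{-i-1}<w_P(a)/(5\theta)\le2^{-i}$, let $k=i+1+\lceil\theta|I|/W\rceil$, and declare all $(k+1)$-subsets of $I$ overfull. The weight in (i) is at most $5\theta\sum_i(i+2)2^{-i}+2\theta=32\theta$. If $a\in I$, then the contribution of $I$ to (ii) is at most
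\[
\binom{|I|}{k}z^k\le(3Wz/\theta)^{k}\le(3Wz/\theta)2^{-i}=O(Wz\,w_P(a)).
\]
Now sum over $P$.
\end{proof}

\section{Loose edges}\label{sec:loose}

For vertices $u,v$ in the same partite set, let $d(u,v)=|N(u)\sm N(v)|/\Delta$. This is a pseudometric, and
\begin{equation}\label{eq:sum}
\sum_v\big(1-d(u,v)\big)=\Delta\quad\text{for every }u.
\end{equation}
We state the following notions for an edge $xy$ with $x\in X$ and $y\in Y$. Each has a mirror image with $X$ and $Y$ exchanged.

A \emph{scale} is a number $\rho=2^{-i}$ with an integer $i\ge20$. The edge $xy$ is \emph{$\rho$-typical at $y$} if at most $\rho^6\Delta$ vertices $y'$ with $d(y,y')\le\rho^7$ are non-adjacent to $x$. By (\ref{eq:sum}) there are at most $2\Delta$ vertices $y'$ this close to $y$, so all but $2\rho\Delta$ edges at $y$ are $\rho$-typical at $y$. The edge is \emph{$\xi$-good at $y$} if it is $\rho$-typical at $y$ for all scales $\rho\le\xi$. All but $4\xi\Delta$ edges at $y$ are $\xi$-good at $y$.

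Let $F\subseteq E(G)$. The edge $xy$ is \emph{$\rho$-loose at $y$ for $F$} if it is $\rho$-typical at $y$ and one of the following holds.
\begin{enumerate}[(L1)]
\item At least $\rho D$ edges $x'y'\notin F$ with $y'\in N(x)$ satisfy $x'\notin N(y)$ or $d(y,y')\le\rho^8$.
\item There are at least $\rho D^2$ compatible pairs of edges between $N(x)$ and $X\sm N(y)$.
\item For some $k\in\{1,2\}$ there are disjoint sets $A_0\subseteq N(y)$ and $A_1,\dots,A_k\subseteq X\sm N(y)$ of size $\lceil\rho\Delta\rceil$ such that at least half of the tuples $(x_0,\dots,x_k)\in A_0\times\dots\times A_k$ satisfy
\[
|N(x)\sm(N(x_0)\cup N(x_1))|\le\rho^3\Delta\quad\text{and}\quad|W_1|,\dots,|W_k|\ge\rho\Delta .
\]
Here $W_i$ consists of the vertices whose only neighbor among $x,x_1,\dots,x_k$ is $x_i$ and which, for $i=k$, are adjacent to $x_0$.
\end{enumerate}
Given $\rho_0>0$, let $F_0=E(G)$. Let $F_{k+1}$ consist of the edges in $F_k$ that are not $\rho$-loose for $F_k$ at either end for any scale $\rho\ge\rho_0$. Note that (L2) and (L3) remove edges only in the first step.

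A \emph{$\zeta$-model} is a cyclic sequence $(V_i)$ of two or eight disjoint non-empty \emph{classes}, alternately contained in the two partite sets, such that every $v\in V_i$ has neighbors in $V_{i-1}$ and in $V_{i+1}$, and
\[
|N(v)\,\triangle\,(V_{i-1}\cup V_{i+1})|\le\zeta\Delta .
\]

\begin{lemma}\label{lem:stab}
For every $\xi\in(0,1)$ there is $\rho_0>0$ such that the following holds if $\Delta\ge1/\rho_0$. If an edge in $F_8$ is $\xi$-good at one of its ends, then it has an end $v$ with $d(v,v')\le\xi$ for some vertex $v'$ of a $\xi$-model.
\end{lemma}
\begin{proof}
Otherwise, take counterexamples with $\rho_0\to0$ and pass to their ultraproduct. We use the Loeb measures obtained by giving every vertex the mass $1/\Delta$, and Fubini's theorem for them; see for instance~\cite{ES}. Below, inclusions and equalities between vertex sets are meant up to null sets. Two vertices are \emph{twins} if their distance $d$ is infinitesimal. Twins have equal neighborhoods, and every twin class contains an internal subset of the same measure. By Fubini's theorem, between two twin classes of positive measure either almost all or almost no pairs are adjacent.

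A twin class is \emph{$k$-full} if it has positive measure and almost all edges incident with it belong to $F_k$. An edge is \emph{good} at an end if it is $\xi'$-good there for some real $\xi'>0$. Let $xy\in F_{k+1}$ be good at $y$. Then (L1)--(L3) fail for all small real scales, which has two consequences.
\begin{enumerate}[(T1)]
\item Almost all twins of $y$ are adjacent to $x$, and the twin class of $y$ is null or $k$-full. Almost all edges between $N(x)$ and $X\sm N(y)$ belong to $F_k$.
\item For almost all pairs $y',y''\in N(x)$, one of the sets $N(y')\sm N(y)$ and $N(y'')\sm N(y)$ contains the other. If $r>0$ is real and $P(y)=\{y'\in N(x):d(y,y')\ge r\}$ has positive measure, then there is a set $A(y)\subseteq X\sm N(y)$ of measure between $r$ and $1$ such that almost all pairs in $A(y)\times P(y)$ are adjacent.
\end{enumerate}
Only the last statement needs an argument. Write $Q(y')=N(y')\sm N(y)$. Since (L2) fails, the sum of $|Q(y')\sm Q(y'')|^2$ over all pairs in $N(x)$ with $|Q(y')|\le|Q(y'')|$ is at most $\iota\Delta^4$ for a positive infinitesimal $\iota$. Among the $\lceil\sqrt\iota\Delta\rceil$ vertices $y'\in P(y)$ with the smallest sets $Q(y')$, one therefore yields a suitable set $A(y)=Q(y')$. Minimizing the number of non-adjacent pairs makes $A(y)$ an internal function of $y$.

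\begin{claim}\label{c1}
If $U\subseteq N(x)$ is internal and all edges from $x$ to $U$ are in $F_1$ and good at both ends, then $U$ is contained in the union of two twin classes.
\end{claim}
If not, then for some real $r>0$ the triples in $U$ with pairwise distances at least $3r$ have positive measure. By (T2) and Fubini's theorem, there is such a triple $y_1,y_2,y_3$ for which $P(y_1)$ and $P(y_2)$ have positive measure, $A(y_1)\subseteq N(y_3)$, and $A(y_2)\subseteq N(y_1)\cap N(y_3)$. Almost all pairs $x_1\in A(y_1)$, $x_0\in A(y_2)$ have the following properties. First, $N(x)=P(y_1)\cup P(y_2)\subseteq N(x_0)\cup N(x_1)$. Second, neither vertex is a twin of $x$, by (T1) for $xy_1$ and $xy_2$ at $x$. Third, the sets $N(x_0)\sm N(x)$ and $N(x_1)\sm N(x)$ are nested, by (T2) for $xy_3$ at $x$. So these two sets meet in positive measure. Hence $xy_1$ satisfies (L3) with $k=1$ for all small scales, a contradiction.

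\begin{claim}\label{c2}
For $k\ge1$, the neighborhood of the vertices of a $k$-full class $T$ is the union of one or two $(k-1)$-full classes.
\end{claim}
Among the edges between $T$ and this neighborhood, those that are not $\xi'$-good at both ends have measure at most $8\xi'$. So some $y\in T$ is joined to all but an arbitrarily small part of $N(y)$ by edges in $F_k$ that are good at both ends. By Claim~\ref{c1}, the two largest twin classes in $N(y)$ cover it. Those of positive measure are $(k-1)$-full by (T1).

\begin{claim}\label{c3}
Every $5$-full class $T$ is, up to a null set, a class of a $\xi$-model.
\end{claim}
If the neighborhood of a class $T'$ of positive measure is a single class $S'$, then $S'$ has measure one, so its neighborhood is $T'$. In this case the two classes form a model. Otherwise, Claim~\ref{c2} yields classes $V_{-3},\dots,V_5$ with $V_1=T$ such that, for $-2\le i\le4$, the neighborhood of $V_i$ consists of the distinct classes $V_{i-1}$ and $V_{i+1}$. They form a path or an even cycle. The length of this cycle is not four, as distinct classes have distinct neighborhoods. If it is eight, we have a model. In the remaining cases, take an edge $xy\in F_1$ with $x\in V_0$ and $y\in V_1$ that is good at $y$. It satisfies (L3) with $A_0\subseteq V_2$ and $A_1\subseteq V_{-2}$. For a cycle of length six, take $k=1$ and $W_1=V_3$. Otherwise, take $k=2$, $A_2\subseteq V_4$, $W_1=V_{-3}$, and $W_2=V_3$. This contradiction proves the claim.

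\medskip
Now let $xy\in F_8$ be the supposed counterexample, and let it be good at $y$. If the twin class of $y$ has positive measure, then (T1) and Claim~\ref{c3} give a contradiction. Otherwise, choose $r$ such that $N(x)\sm P(y)$ has measure less than $\xi/3$. Almost all $a\in A(y)$ satisfy $d(x,a)\le\xi/2$, and almost all pairs in $A(y)\times P(y)$ are edges in $F_7$. Hence some vertex in $P(y)$ is joined to a set of such vertices $a$ of positive measure by edges in $F_7$ that are good at both ends. By Claim~\ref{c1} and (T1), one of these vertices lies in a $6$-full class, and Claim~\ref{c3} again gives a contradiction.
\end{proof}

\section{Coloring the dense pieces}\label{sec:pieces}

From now on $G$ satisfies the hypothesis of Theorem~\ref{thm1}. Fix constants
\[
\xi\ll\gamma\ll\alpha\ll\varepsilon,
\]
and take $\rho_0$ from Lemma~\ref{lem:stab}. The \emph{closure} of a $\xi$-model arises by adding to each class $V_i$ all vertices $v$ with $|N(v)\sm(V_{i-1}\cup V_{i+1})|\le\gamma\Delta$. Let $m'=\lceil(1-\varepsilon/2)\Delta\rceil$. We use three kinds of \emph{pieces}.
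\begin{itemize}
\item A \emph{cyclic} piece is the closure of a $\xi$-model with eight classes of size at least $\alpha\Delta$.
\item A \emph{complete} piece is the closure of a $\xi$-model with two classes that contains $K_{m',m'}$.
\item A \emph{perforated} piece is a $2\alpha$-model with two classes that contains no $K_{m',m'}$.
\end{itemize}
Let $\ell_P=\sigma_PD$ be the number of edges \emph{leaving} a piece $P$, that is, with exactly one end in it. Every vertex of $P$ has at most $2\alpha\Delta$ neighbors outside $P$, so $\sigma_P=O(\alpha)$. A non-adjacent pair in consecutive classes is \emph{missing}, and an edge between non-consecutive classes is a \emph{chord}.

Taking the closure adds $O(\xi)\Delta$ vertices, because only $O(\xi)D$ edges leave a $\xi$-model. So a cyclic or complete piece has $O(\xi)D$ leaving edges, missing pairs, and chords. Its classes, which we again denote by $V_i$, are disjoint and satisfy
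\begin{equation}\label{eq:piece}
\begin{aligned}
|N(v)\,\triangle\,(V_{i-1}\cup V_{i+1})|&\le3\gamma\Delta&&\text{for }v\in V_i,\\
|(V_{i-1}\cup V_{i+1})\sm N(v)|&\ge\gamma\Delta/2&&\text{for }v\notin P .
\end{aligned}
\end{equation}

Choose a maximal family of disjoint cyclic pieces, and extend it to a maximal family of disjoint pieces. Unless stated otherwise, a piece is a member of this family. An edge is \emph{inner} if it lies within a piece, and \emph{outer} otherwise. An outer edge is \emph{critical} if it has an end in a piece or belongs to $F_8$.

\begin{lemma}\label{lem:pieces}
Every complete piece has distance at least three from all other non-cyclic pieces. The critical edges can be covered by five sets, each of whose members conflicts with $O(\alpha)D$ edges of the same set. Two of these sets consist of the outer edges whose end in $X$, respectively $Y$, lies in a piece.
\end{lemma}
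\begin{proof}
Every vertex of a $2\alpha$-model with two classes lies in a near-biclique within this model. If the model contains $K_{m',m'}$, then each of its vertices lies in a $K_{m,m}$ within it. Hence the first statement follows from the hypothesis on $G$.

Next we show that all but $O(\alpha)\Delta$ vertices of every $\xi$-model lie in pieces. If a $\xi$-model has eight classes and $|V_0|<\alpha\Delta$, then $|V_4|<(\alpha+2\xi)\Delta$. In this case $(V_2,V_1\cup V_3)$ and $(V_6,V_5\cup V_7)$ are $2\alpha$-models at distance at most two, so neither contains $K_{m',m'}$. It therefore suffices to consider the model $M$ underlying a piece $Q$ that is not in our family. By maximality, $Q$ meets some piece $P$, and we can choose $P$ cyclic if $Q$ is cyclic. Most neighbors of a common vertex lie in both underlying models, so these models share a vertex. If $M$ has two classes, then they also share a neighbor of this vertex. If $Q$ is cyclic, then a shared vertex in a class of $M$ has at least $(\alpha-2\xi)\Delta$ shared neighbors in the next class. In both cases every class of $M$ contains a shared vertex, and the neighborhoods of these vertices show that $|M\sm P|=O(\alpha)\Delta$.

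By Lemma~\ref{lem:stab}, an edge in $F_8$ without an end in a piece is either $\xi$-good at neither end, or it has an end with only $O(\alpha)\Delta$ neighbors outside the pieces. The edges of the first type form a graph of maximum degree at most $4\xi\Delta$, which is our third set. We split those of the second type into two sets according to the partite set of that end. For an edge $xy$ of any of the five sets, only $O(\alpha)\Delta$ vertices in $N(x)\cup N(y)$ are incident with more than $O(\alpha)\Delta$ edges of this set. This gives the bound on the conflicts.
\end{proof}

For $v\notin P$, let $w_P(v)=|N(v)\cap P|/\Delta$, and let $w_P(v)=0$ for $v\in P$. The weight $w_P$ of an edge or a matching is the sum over its vertices. Then
\begin{equation}\label{eq:w}
\sum_Pw_P(v)\le1\quad\text{and}\quad\sum_{e\in E(G)}w_P(e)=\ell_P .
\end{equation}
An outer edge $e$ \emph{touches} $P$ if it has an end in $P$ or $w_P(e)\ge\theta$. Every edge touches $O(1)$ pieces, and $O(\ell_P)$ edges touch $P$.

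The next lemma describes a strong coloring of the edges in or touching $P$ with $n_P$ colors, in which the touching edges receive distinct colors.

\begin{lemma}\label{lem:local}
There is $c>0$, independent of $\Delta$, such that the following holds. The inner edges of each piece $P$ can be partitioned into induced matchings of size at most three, called \emph{units}, and sets $g_P(e)$ of size at most two, one for every edge $e$ touching $P$. Let $n_P$ be the number of units of $P$ plus the number of edges touching $P$. The partitions have the following properties.
\begin{enumerate}[(a)]
\item Every outer edge $e$ forms an induced matching together with all sets $g_P(e)$.
\item Every vertex covered by some $g_P(e)$ has $O(\sigma_P^{1/4})\Delta$ neighbors outside $P$ and is covered by $O(\sigma_P^{1/4})\Delta$ of these sets.
\item If $P$ is not complete, then $n_P\le D-c(\ell_P+\Delta)$, or $n_P=D$ and $P$ is a cyclic piece that is both a component of $G$ and a blow-up of $C_8$.
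\item If $P$ is complete, then $n_P\le D$, and $P$ has at least $c\ell_P-(D-n_P)$ disjoint \emph{couples}. A couple consists of two compatible edges, each of which is a unit by itself or a leaving edge $e$ with $g_P(e)=\emptyset$. The leaving edges in couples all start in the same class of $P$, and every vertex of $P$ is covered by $O(\gamma)\Delta$ couples.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $P$ from $\ell_P$ and $\sigma_P$. Let $M$ be the number of missing pairs of $P$, and let $M(v)$ be the number of those containing $v$. The sets $g_P(e)$ are empty unless specified, and inner edges that are not used otherwise become units by themselves.

Call a vertex of $P$ \emph{quiet} if it has at most $\sigma^{1/4}\Delta$ neighbors outside $P$. At most $\sigma^{3/4}\Delta$ vertices are not quiet. When we choose $g_P(e)$, a vertex is \emph{eligible} if it is quiet, is covered by fewer than $\sigma^{1/4}\Delta$ of the sets $g_P(e')$ chosen so far, and has no neighbor in the sets $g_{P'}(e)$ chosen so far. We choose non-empty sets only in cyclic and complete pieces, so all but $O(\xi^{1/4})\Delta$ vertices of such a piece are eligible. At that point only $O(\xi)D$ of its edges will have been used. A random choice therefore proves the following.
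\begin{itemize}
\item[$(*)$] Given sets of at least $\gamma\Delta/4$ vertices in $V_i$ and in $V_{i+1}$, there is an unused edge between eligible vertices of these sets. In a cyclic piece, two such edges can be chosen compatible if they correspond to compatible edges of $C_8$.
\end{itemize}
In all pieces we first make the choices that do not use $(*)$, except for the final pairing in Case~2. Then we make those that use $(*)$. This will guarantee (a) and (b).

\paragraph{Case 1:} $P$ is perforated.

\smallskip\noindent
The missing pairs have no vertex cover of size less than $\varepsilon\Delta/4$. By K\H{o}nig's theorem, there are $\lceil\varepsilon\Delta/4\rceil$ disjoint missing pairs $x_iy_i$. For all but $O(\alpha)D$ pairs $i<j$, both $x_iy_j$ and $x_jy_i$ are edges, and we make them a unit. Thus $n_P\le(1+O(\alpha)-\varepsilon^2/40)D$.

\paragraph{Case 2:} $P$ is cyclic.

\smallskip\noindent
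Let $Z$ be the number of chords, and let $t_i=\Delta-|V_{i-1}|-|V_{i+1}|$. Counting degrees gives $\sum_it_i|V_i|=\ell+2Z-2M$ and $\alpha\Delta|t_i|\le\ell+2Z+2M$. Furthermore, $t_i+t_{i+4}=t_{i+2}+t_{i+6}$, and both $|V_i|-|V_{i+4}|$ and $|V_i|+|V_{i+2}|-\Delta$ are $O(\xi)\Delta$ in absolute value. So $\sum_it_i|V_i|=\frac\Delta2\sum_it_i+O(\xi/\alpha)(\ell+Z+M)$. The number of edges with an end in $P$ is therefore
\begin{equation}\label{eq:count}
\frac{\Delta|P|+\ell}{2}=2D-\frac\Delta4\sum_it_i+\frac\ell2=2D-Z+M+O(\xi/\alpha)(\ell+Z+M).
\end{equation}

We describe the choices up to rotation, with $v_i\in V_i$. For every missing pair $v_0v_1$, choose $r=3+\lfloor\gamma\Delta/M\rfloor$ units of the form $\{v_7v_0,v_1v_2,v_4v_5\}$. We do this greedily, and take $v_2,v_4,v_5,v_7$ among the vertices covered by fewer than $\gamma\Delta$ earlier units. This is possible, since only $O(\xi)D$ edges in total and $O(\gamma)\Delta$ edges at each vertex are used. For every chord $v_0v_3$, choose a unit $\{v_0v_3,v_5v_6\}$.

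Say that a vertex $w\notin P$ \emph{dominates} $V_i$ if $|V_i\sm N(w)|<\gamma\Delta/4$. By (\ref{eq:piece}), the classes that $w$ dominates are among $V_i,V_{i+4}$ for some $i$. If $e$ touches $P$ but has no end in $P$, then for some $i$ its ends dominate none of $V_i,V_{i+1},V_{i+4},V_{i+5}$. By $(*)$, we can take $g_P(e)=\{v_iv_{i+1},v_{i+4}v_{i+5}\}$. Let $e=v_0w$ be a leaving edge. If $w$ dominates neither $V_2$ nor $V_6$, take $g_P(e)=\{v_2v_3,v_5v_6\}$. Otherwise, $w$ does not dominate $V_4$, and we take $g_P(e)=\{v_3v_4\}$. The first alternative applies to all edges from $w$ to $P$ if $w$ dominates no class, and to all edges from $w$ to a class that it dominates. So it applies to at least $\alpha\ell/2$ edges.

Let $E_i$ be the set of unused edges between $V_i$ and $V_{i+1}$. We have $|E_i|\ge\alpha^2D/2$, and every edge in $E_i$ conflicts with $O(\gamma)D$ edges in $E_{i+3}\cup E_{i+4}\cup E_{i+5}$. The vector $(|E_i|-|E_{i+4}|)_{0\le i\le3}$ has entries of size $O(\xi)D$. Removing a compatible pair from $E_i$ and $E_{i+3}$ changes it by one of
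\[
\pm(1,0,0,1),\quad\pm(1,-1,0,0),\quad\pm(0,1,-1,0),\quad\pm(0,0,1,-1).
\]
All eight changes occur, and they generate the integer vectors of even sum. After forming $O(\xi)D$ such units and setting aside at most one edge, we have $|E_i|=|E_{i+4}|$ for all $i$. By Hall's theorem, $E_i\cup E_{i+4}$ now splits into compatible pairs.

With at most one exception, each of the $n_P$ units and sets $\{e\}\cup g_P(e)$ contains at least two of the edges counted in (\ref{eq:count}). At least $rM+\alpha\ell/2$ of them contain three, where we read $rM$ as $0$ if $M=0$. Hence
\[
2n_P\le2D+1-Z/2-rM/2-\alpha\ell/4 .
\]
If $M>0$, then $rM\ge\gamma\Delta$. If $M=0$, then all $t_i$ are non-negative, so $\ell+2Z$ is zero or at least $\alpha\Delta$. If $M=\ell=Z=0$, then $P$ is a component and a blow-up of $C_8$, and $n_P=D$. This proves (c).

\paragraph{Case 3:} $P$ is complete.

\smallskip\noindent
Let $S$ and $T$ be its classes, $s=\Delta-|S|$, $t=\Delta-|T|$, and $u=\max\{0,-s,-t\}$. A vertex $v$ is incident with $t+M(v)$ leaving edges if $v\in S$, and with $s+M(v)$ if $v\in T$. So $\ell=t|S|+s|T|+2M$ and $s,t\le2\sigma\Delta$. The number of edges with an end in $P$ is
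\begin{equation}\label{eq:count2}
D-st+M\le D+u\Delta+M .
\end{equation}

First we choose $\theta^{-2}u\Delta$ units of size two. Suppose that $u=-t>0$; the case $u=-s$ is symmetric. Select $u$ missing pairs at every vertex of $S$. By (\ref{eq:piece}), for all but an $O(\gamma)$-fraction of the choices of two selected pairs $xy$ and $x'y'$, the set $\{xy',x'y\}$ is an induced matching. Every edge occurs in $O(\gamma)u\Delta$ of these choices. So we can pick the units greedily, using each selected pair at most $20\theta^{-2}$ times. Every vertex $v$ is covered by $O(M(v))$ of these units.

If $u\Delta\ge\ell$, then $M\le2u\Delta$. By (\ref{eq:w}) and (\ref{eq:count2}), we obtain $n_P\le D+3u\Delta+\ell/\theta-\theta^{-2}u\Delta\le D-\ell$, and we are done. So let $u<\sigma\Delta$. Then every quiet vertex $v$ satisfies $M(v)\le2\sigma^{1/4}\Delta$.

Let $\ell_S$ and $\ell_T$ count the leaving edges at the quiet vertices of $S$ and $T$, where $\ell_T\ge\ell_S$ by symmetry. At most $\ell_S+\ell_T+3u\Delta$ missing pairs contain a quiet vertex, and at most $\sigma^{3/2}D$ contain none. Summing the numbers of leaving edges over the vertices that are not quiet, we obtain
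\begin{equation}\label{eq:quiet}
\ell\le6\ell_T+4u\Delta .
\end{equation}
Pair the quiet vertices of $T$ at random, leaving out at most one. For each pair $y,y'$, take a bijection $x\mapsto x'$ from $N(y)\sm N(y')$ to $N(y')\sm N(y)$, and form the couples $\{xy,x'y'\}$. By (\ref{eq:piece}), some pairing gives at least $\gamma\ell_T/7$ couples. We discard those that meet the units chosen above, and reserve the edges of the others. A vertex $v\in S$ is covered by at most $M(v)$ couples, and a vertex in $T$ by $O(\sigma^{1/4})\Delta$.

Charge a missing pair to its vertex in $T$ if only its vertex in $S$ is quiet, and to its vertex in $S$ otherwise. Quiet vertices of $T$ receive no charge. A vertex $v$ that is not quiet has $M(v)\ge\sigma^{1/4}\Delta/2$. So for every $v$, at least half of the pairs $vv'$ charged to $v$ have a quiet vertex $v'$. Take as many leaving edges at $v$ as there are pairs charged to $v$, or all of them if there are fewer. To each such edge $e=vw$ assign a quiet $v'$ of this kind, using every pair $vv'$ at most twice. Let $g_P(e)=\{v'v''\}$, where $v'v''$ is an unused and unreserved inner edge, and $v''$ is eligible and non-adjacent to $w$. Such an edge exists by (\ref{eq:piece}), since only $O(\sigma^{1/4})\Delta$ pairs at $v'$ are missing, used, or reserved. In total, at least $M-u|P|$ leaving edges are treated in this way, and none of them is in a couple. By Lemma~\ref{lem:pieces}, no edge is treated in this way for two pieces.

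Finally, if $e$ touches $P$ and has no end in $P$, then we use $(*)$ to choose one edge compatible with $e$ as $g_P(e)$. By (\ref{eq:count2}),
\[
n_P\le D+u\Delta+u|P|-\theta^{-2}u\Delta\le D-u\Delta .
\]
There are at least $\gamma\ell_T/7-2\theta^{-2}u\Delta$ couples, so (\ref{eq:quiet}) implies (d).
\end{proof}

\section{Random star forests}\label{sec:round}

The following \emph{round} is a randomized and local form of the column lemma of Luo, Yu, and Zhou~\cite{LYZ}. It depends on a set $F\subseteq E(G)$ and a small constant $\delta$ with $1/\delta$ an integer. Let $p=\lfloor\sqrt\Delta\rfloor$ and $q=p/\Delta$. We describe a round with \emph{centers} in $X$.

Every $x\in X$ receives an independent exponential \emph{time} of mean $\Delta$. The time axis is cut into \emph{slices} of length $\delta$. For $y\in Y$, let $f(y)$ be its earliest neighbor, whose time is also called the time of $y$. The edge $f(y)y$ is a \emph{candidate} if it belongs to $F$, the time of $y$ is at most $1/\delta$, and no other neighbor of $y$ has its time in the same slice. Every edge in $F$ is a candidate with a probability between $(1-\delta)/\Delta$ and $(1-\delta/3)/\Delta$.

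Given the times, every candidate is \emph{active} with probability $q$. We only assume that these decisions are independent for different blocks of some partition of $E(G)$ into sets of size $O(1)$. We call $y$ active if $f(y)y$ is, and give it the color of this edge. By Chernoff's inequality, any sum of bounded weights over $O(\Delta)$ candidates is, with very high probability, multiplied by $q$ up to an error of $o(p)$ when it is restricted to the active ones. We use this below for polynomially many sums determined by the times.

The round has $\lfloor(1+\delta)p\rfloor$ colors. We treat the centers $x$ in the order of their times. A color is \emph{available} at $x$ if no vertex in $N(x)$ has received it so far. If the number of available colors exceeds the number of active edges at $x$ by at least $\delta p/3$, then these edges receive distinct available colors uniformly at random. Otherwise they stay uncolored. For every $x$, the first case occurs with very high probability.

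The result is a strong partial coloring. Indeed, let $xy$ and $x'y'$ be active, with $x'$ earlier than $x$. Then $x'\notin N(y)$, and if $y'\in N(x)$, then the color of $y'$ is not available at $x$. Centers in the same slice do not affect each other. So the color of an edge is determined by random choices within bounded distance from it.

A color of the round is \emph{free} for an edge $xy$ if it appears on no edge with an end in $N(x)\cup N(y)$.

\begin{lemma}\label{lem:gain}
There is $\eta\in(0,1)$, depending only on $\rho_0$, such that the following holds for $\delta\ll\rho_0$. Let $xy$ be $\rho$-loose at $y$ for $F$, where $\rho\ge\rho_0$, and where (L1) holds or $F=E(G)$. There is a function $h$ of the times with $0\le h\le1$ and $\E h\ge2\eta$ that has the following property. For all fixed times, with very high probability the active edges are such that the conditional expectation of the number of free colors for $xy$ is at least $(h-o(1))p$.
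\end{lemma}
\begin{proof}
It suffices to find a valid bound $h\le1$ whose conditional expectation, given an event of probability bounded away from zero, is bounded away from zero. We then replace $h$ by zero outside this event and wherever it is negative.

Let $\lambda=\rho^{-8}$. Let $b\Delta$ be the number of vertices $y'\notin N(x)$ with $f(y')\in N(y)$ and time larger than $\lambda$. In the first two cases we condition on the event that all vertices in $N(y)$ have time larger than $\lambda$, which has probability $e^{-\lambda}$. Then $f(y')\in N(y)$ has probability $(1-d(y,y'))e^{-\lambda d(y,y')}$. Since $xy$ is $\rho$-typical, (\ref{eq:sum}) gives
\begin{equation}\label{eq:b}
\E b\le\rho^6+e^{-1/\rho}\le2\rho^6 .
\end{equation}
All but $(b+o(1))p$ of the colors that do not appear on $N(x)$ are free.

\paragraph{Case 1:} (L1) holds.

\smallskip\noindent
Let $a\Delta$ be the number of vertices $y'\in N(x)$ with $f(y')y'\notin F$. We can take $h=a-b$. Every edge $x'y'$ counted in (L1) satisfies $f(y')=x'$ with probability at least $1/(3\Delta)$. So $\E h\ge\rho/3-2\rho^6$.

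\paragraph{Case 2:} (L2) holds.

\smallskip\noindent
Let $Z$ be the number of vertices in $N(x)$ that receive a color already present on $N(x)$. Call $y'$ \emph{crowded} if more than half of the neighbors of $f(y')$ have an earlier time than $y'$. If $y'$ is not crowded, then at least $p/3$ colors are available at $f(y')$.

Let $Y_2$ be the set of ends of candidates in $N(x)$ with time at most $\rho^2$. For $y_2\in Y_2$ and $x_2=f(y_2)$, consider only vertices with an earlier time than $y_2$. Among these, let
\begin{itemize}
\item $U$ be the set of ends of candidates in $N(x)\sm N(x_2)$,
\item $R$ be the set of crowded vertices in $N(x)\cup N(x_2)$, and
\item $Q$ be the set of pairs $(y_1,y_3)\in N(x)\times N(x_2)$ with $f(y_1)\ne f(y_3)$.
\end{itemize}
Let $a(y_2)=(|U|-|R|)/\Delta-3|Q|/D$. At least $q|U|-Z-o(p)$ colors appear on $U$. Such a color is available at $x_2$, unless it appears on $R$ or on both vertices of a pair in $Q$ without a crowded vertex. An active pair of this kind is monochromatic with probability at most $3/p$. So, given the times and the active edges, an active $y_2$ contributes to $Z$ with probability at least $(a(y_2)p-\E Z-o(p))/(2p)$. There are at most $2p$ active vertices in $Y_2$. Summing over them gives $\E Z\ge\frac q4\sum_{y_2\in Y_2}a(y_2)-o(p)$. Hence we can take
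\[
h=\frac1{4\Delta}\sum_{y_2\in Y_2}a(y_2)-b .
\]
Now we average over the times. Each pair in (L2) consists of two candidates of time at most $\rho^2$ with probability at least $\rho^4/(2D)$. So the sum of the values $|U|$ has expectation at least $\rho^5D/2$. Given the time of $x_2$, Markov's inequality shows that a vertex belongs to $R$ with probability at most $2\rho^4$, and a pair belongs to $Q$ with probability at most $\rho^4$. Thus $\E h\ge\frac14(\rho^5/2-7\rho^6)-2\rho^6\ge\rho^5/10$.

\paragraph{Case 3:} (L3) holds.

\smallskip\noindent
We condition on the following event, whose probability is bounded from below in terms of $\rho$. Each $A_i$ contains exactly one vertex $x_i$ of time at most $\rho^3$. These vertices form a tuple as in (L3), and they appear in distinct slices in the order $x_1,\dots,x_k,x_0$. All other vertices in $N(y)$ have time larger than $\lambda$.

A vertex in $N(x_0)\cup\dots\cup N(x_k)$ is \emph{spoiled} if it has a neighbor other than $x_0,\dots,x_k$ of time at most $2\rho^3$. The expected number of spoiled vertices is at most $6\rho^3\Delta$, and the computation of (\ref{eq:b}) gives $\E b\le4\rho^6$. With probability at least $1/2$, the number of spoiled vertices plus $b\Delta$ is therefore at most $13\rho^3\Delta$. Suppose that this is the case.

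Consider a color that $x_i$ uses on $W_i$ for every $i\in\{1,\dots,k\}$. None of $x_1,\dots,x_k$ uses it on $N(x)$, and it is not available at $x_0$. So it is free, unless it appears on a spoiled vertex, on $N(x)\sm(N(x_0)\cup N(x_1))$, or on a vertex counted by $b$. These exceptions account for at most $15\rho^3p$ colors. The center $x_1$ uses at least $0.9\rho p$ colors on $W_1$. If $k=2$, then at least $0.8\rho p$ of them are available at $x_2$, and each of these lands on $W_2$ with probability at least $0.8\rho$. Hence we can take $h=\rho^2/2$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof}

For Theorem~\ref{thm1}, we use $K=D$ colors. For Theorem~\ref{thm2}, we use $K=D-\lceil c\Delta/2\rceil$ colors. In this case there are no complete pieces, and the exception in Lemma~\ref{lem:local}(c) does not occur.

A piece with many leaving edges can pay for the errors of a random coloring. A piece with very few leaving edges cannot, but it can be protected by additional constraints at little cost. Since all intermediate values of $\sigma_P$ may occur, we use $J$ palettes with different accuracies, so that each piece falls between the two cases for at most one of them.

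Let $b_0,\dots,b_7$ be the positive numbers with sum $1$ and $b_{k+1}=10^{-3}\eta b_k$. Choose $\beta\ll\min\{c,\eta b_7\}$, an integer $J$ with $1/J\ll\beta$, and constants
\[
1=\tau_1\gg\delta_1\gg\tau_2\gg\delta_2\gg\dots\gg\delta_J\gg\tau_{J+1}.
\]
Let $\pi=(1-\beta)/J$. Split the colors into \emph{palettes} $1,\dots,J$ of sizes $\lfloor(\pi+101\delta_j)D\rfloor$, and a palette $0$ with the remaining at least $\beta D/2$ colors. For palette $j\ge1$, a piece $P$ is \emph{small} if $\sigma_P\le\tau_{j+1}$, \emph{large} if $\sigma_P>\tau_j$, and \emph{medium} otherwise. For palette $0$, all pieces are small.

We perform one random experiment, which consists of the labels in Step~1 and the rounds in Step~2. Every statement below that holds with very high probability concerns a vertex, an edge, or a piece, and depends only on independent choices within bounded distance from it. There are polynomially many such statements for each of these objects. By the Local Lemma, we may assume that all of them hold. Lemma~\ref{lem:list} is applied after this outcome has been fixed.

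\paragraph{Step 1: Labels.}
A \emph{bundle} is a unit, or an outer edge $e$ together with all sets $g_P(e)$. The bundles partition $E(G)$ into sets of size $O(1)$. Every bundle independently receives the \emph{label} $0$ with probability $\beta$, and each label $j\in\{1,\dots,J\}$ with probability $\pi$. A bundle with label $0$ that contains a non-critical outer edge also receives a uniformly random \emph{second label} in $\{1,\dots,J\}$.

An edge is \emph{present} for $j\ge1$ if its bundle has label $j$, or if it is an outer edge whose bundle has second label $j$. Thus an edge $e$ is present with a probability $\pi_e\in\{\pi,1/J\}$, and $\pi_e=\pi$ for $e\in F_8$.

\paragraph{Step 2: The palettes $1,\dots,J$.}
Fix $j\ge1$, and write $\delta=\delta_j$ and $\tau=\tau_{j+1}$. An \emph{item} is an inner edge of a large piece, or an outer edge $e$ together with the \emph{added} edges in $g_P(e)$ for all small pieces $P$. We identify an item with its edge that is not added, and the added edges receive the color of this edge. We will color all present items.

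Two items form a \emph{forbidden pair} if they touch a common small piece, or if an added edge of one conflicts with an edge of the other. An item that does not touch a small piece has no vertex in it. By Lemma~\ref{lem:local}(b), every item therefore lies in $O(\tau^{1/4})D$ forbidden pairs. For every small $P$, give each item not touching $P$ its weight $w_P$, including the added edges, and give the other items weight zero. By (\ref{eq:w}), Lemma~\ref{lem:overfull} applies with $W=\tau D$. Let $\mathcal B$ consist of the forbidden pairs and the overfull sets. For every item $a$,
\begin{equation}\label{eq:sparse}
\sum_{B\in\mathcal B,\,B\ni a}z^{|B|-1}=O(\tau^{1/4}Dz)\qquad\text{whenever }Dz\le\tau^{-1/2}.
\end{equation}

For every $k\in\{0,\dots,7\}$ and each choice of the partite set containing the centers, perform $L_k=\lfloor b_k\pi D/(2p)\rfloor$ rounds with $F=F_k$. All rounds have independent times and disjoint sets of colors. They use at most $(1+\delta)\pi D$ colors.

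With very high probability, every edge in $F_k$ is a candidate in between $(1-2\delta)b_k\pi/q$ and $b_k\pi/q$ of the $2L_k$ rounds for $F_k$. So no edge is a candidate more than $\pi/q$ times. Every present edge $e$ independently becomes active in at most one round, choosing each round in which it is a candidate with probability $q/\pi_e$. (An edge with too many such rounds stays inactive.) This meets the assumptions of Section~\ref{sec:round}. Present inner edges of small and medium pieces take part in the rounds, but their colors are erased afterwards.

Now uncolor all items in monochromatic members of $\mathcal B$. If a set $B$ of edges is monochromatic in a given round, then its edges are active and have distinct centers of time at most $1/\delta$. With $z=3/(\delta^2\pi D)$, this has probability at most
\[
\Big(\frac1{\delta\Delta}\Big)^{|B|}\Big(\frac q\pi\Big)^{|B|}\Big(\frac3{\delta p}\Big)^{|B|-1}\le pz^{|B|}.
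\]
For such events in distinct rounds, the product of these bounds is valid. Fix a vertex $v$, and let $Z_i\le2p$ be the number of edges at $v$ that are uncolored in this way in round $i$. There are at most $D/p$ rounds. By (\ref{eq:sparse}) and $\tau\ll\delta$, every set $I$ of rounds satisfies $\E\prod_{i\in I}Z_i\le(\delta\Delta p/D)^{|I|}$. As in~\cite{SSS}, we sum over all ordered sets of $n=\lceil\log^2\Delta\rceil$ rounds and obtain
\[
\Pr\Big[\sum_iZ_i>2\delta\Delta\Big]\le\Big(\frac{\delta\Delta}{2\delta\Delta-2pn}\Big)^n .
\]
So with very high probability at most $2\delta\Delta$ edges at $v$ are uncolored.

Next consider the present items in $F_k\sm F_{k+1}$ that are active in no round. An edge in $F_k$ is present and never active with probability at most
\[
\frac1J-(1-2\delta)\pi(b_0+\dots+b_k)\le4\cdot10^{-3}\eta b_k\pi .
\]
With very high probability, each of these items thus conflicts with at most $10^{-2}\eta b_k\pi D$ others. Each of them is loose for $F_k$ at one of its ends. We apply Lemma~\ref{lem:gain} to the $L_k$ rounds with centers in the opposite partite set, and Hoeffding's inequality first to their times and then to their colorings. With very high probability, the item has at least $\eta pL_k$ free colors in these rounds. After removing the colors of items with which it forms a forbidden pair, a list of at least $\eta b_k\pi D/4$ colors remains. By (\ref{eq:sparse}), Lemma~\ref{lem:list} colors all these items so that no conflicting pair and no member of $\mathcal B$ among them is monochromatic. We do this for $k=0,\dots,7$; different values of $k$ use disjoint colors.

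The present items that remain were uncolored above, or they lie in $F_8$ and were never active. An edge in $F_8$ is present and never active with probability at most $2\delta$. With very high probability, the remaining items thus form a graph of maximum degree at most $5\delta\Delta$. We color them by Lemma~\ref{lem:list} in the same way, using $\lceil100\delta D\rceil$ new colors.

Every color class of palette $j$ is now an induced matching, and it is the union of at most two sets without an overfull subset. So if none of its items touches a given small piece $P$, then its weight $w_P$ is at most $64\theta$.

\paragraph{Step 3: The palette $0$.}
A couple is \emph{merged} if the bundles of both its edges have label $0$. A merged couple of two inner edges becomes a single unit. Every other merged couple becomes an item. If it has an inner edge, we regard this edge as added. For its outer edges $e$, the non-empty sets $g_{P'}(e)$ become uncolored units. By Lemma~\ref{lem:pieces}, all pieces touched by such an edge, other than the piece of the couple, are cyclic. The other items are the remaining bundles with label $0$ that contain a critical edge.

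Distribute the items among the five sets of Lemma~\ref{lem:pieces} according to their outer edges. This is possible for couples by Lemma~\ref{lem:local}(d). Give each set a fifth of the palette. Define forbidden pairs and weights as in Step~2, now for all pieces. By Lemmas~\ref{lem:pieces} and~\ref{lem:local}, for every possible item there are only $O(\alpha)D$ bundles that could give rise to a conflict or a forbidden pair with it within its set. With very high probability, $O(\alpha)\beta D$ of them have label $0$. Likewise, the total weight of the items is $O(\alpha)\beta D$ for every piece. So Lemmas~\ref{lem:list} and~\ref{lem:overfull} color all items with the properties stated at the end of Step~2.

\paragraph{Step 4: Counting colors.}
All outer edges are now colored. We regard every non-empty uncolored set $g_P(e)$ as a unit, so that the uncolored edges are partitioned into units. Call a color \emph{clean} for $P$ if its class has weight $w_P$ at most $100\theta$ and contains no edge touching $P$. Let $s_P$ be the number of clean colors in the palettes for which $P$ is not large, minus the number of uncolored units of $P$. None of these colors appears on an inner edge of $P$. We claim that $s_P\ge0$.

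Consider the $n_P$ bundles that are units of $P$ or contain an edge touching $P$. If $P$ is large for the label of such a bundle, then its edges in $P$ are colored. Every other such bundle either takes one color in a palette for which $P$ is small, or leaves at most one uncolored unit in $P$. This count needs three corrections.
\begin{itemize}
\item Every merged couple of $P$ saves one color or unit.
\item Every edge that touches $P$ and lies in a merged couple of another piece costs at most one more. This concerns only cyclic pieces with $\ell_P>0$. With very high probability, there are at most $O(\beta^2\ell_P)+\sqrt\Delta$ such edges.
\item If $P$ is medium for palette $j$, then we lose the colors of this palette that are not clean. They appear only on bundles with label or second label $j$. By (\ref{eq:w}), with very high probability there are $O(\ell_P/J)$ such colors.
\end{itemize}
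If $\sigma_P\le\tau_{J+1}$, then $P$ is small for all palettes, and only the second correction is a loss. In this case $s_P\ge0$ follows from Lemma~\ref{lem:local}(c) and (d).

Let $\sigma_P>\tau_{J+1}$, and let $P$ be large for exactly $n$ palettes. With very high probability, $n\pi n_P-o(D)$ of its bundles have one of these labels. Since $\delta_j\ll\tau_j<\sigma_P$ for these palettes, they contain at most $n\pi D+\ell_P/J$ colors. Before the three corrections, our count for $s_P$ is thus at least
\[
(1-n\pi)(D-n_P)-\ell_P/J-o(D)\ge\beta(D-n_P)-\ell_P/J-o(D).
\]
With very high probability, a $\beta^2$-fraction of the couples of $P$ is merged, up to an error of $o(D)$. By Lemma~\ref{lem:local}(c) and (d), and since $\beta\ll c$,
\[
s_P\ge c\beta^2\ell_P-O(\ell_P/J)-o(D)\ge0 .
\]

Now consider every color that is clean for $P$, belongs to a palette for which $P$ is large, and appears on at most three inner edges of $P$. Uncolor these edges and, if there are any, make them a unit. We do this for all pieces, with cleanness referring to the coloring before this change. Let $C_P$ be the set of clean colors that now appear on no inner edge of $P$. Since $s_P\ge0$, the piece has at most $|C_P|$ uncolored units. By (\ref{eq:w}), only $O(\alpha)D$ colors are not clean, and at most $0.51D$ colors appear on four or more inner edges of $P$. So $|C_P|\ge D/3$.

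\paragraph{Step 5: Completing the pieces.}
Independently for every piece $P$, add empty units until there are $|C_P|$ uncolored units, and assign the colors in $C_P$ to them by a uniformly random bijection. We use the Local Lemma for random permutations~\cite{ESp,LS,HS}. It states that, for events that prescribe some values of independent random permutations, the usual criterion remains valid if two events are considered adjacent whenever they involve a common argument or a common value of the same permutation.

There are two kinds of bad events. In the first, a unit receives a given color that appears on a conflicting edge. This has probability at most $3/D$, and we give it the parameter $12/D$. In the second, two conflicting units of different pieces both receive a given color. This has probability at most $9/D^2$, and we give it the parameter $144/D^2$.

A unit of $P$ conflicts with at most $12\alpha D$ edges without an end in $P$. So the parameters of the events involving a given unit sum to $O(\alpha)$. A color in $C_P$ has weight at most $100\theta$, so its class conflicts with at most $100\theta D$ units of $P$. The parameters of the events involving this color at $P$ therefore sum to at most $1200\theta+O(\alpha)<\frac12$. An event of the first kind involves one argument and one value, and an event of the second kind involves two of each. Since
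\[
\frac{12}D\cdot2^{-2}=\frac3D\qquad\text{and}\qquad\frac{144}{D^2}\cdot2^{-4}=\frac9{D^2},
\]
the criterion is satisfied. We obtain a strong edge coloring of $G$ with $K$ colors, which proves both theorems. \qed

\section{Concluding remarks}\label{sec:end}

For large $\Delta$, the conjecture (\ref{conj}) remains open only for graphs that contain a large complete bipartite graph next to a disjoint near-biclique. Our proof uses the absence of this configuration to obtain the savings of Lemma~\ref{lem:local} in one piece without losing colors in another. Some new idea is needed here. Take two copies of $K_{\Delta,\Delta}$, and replace one edge of each by two edges between the copies. The result is a regular blow-up of $C_8$, so edges leave both copies, but no color can be saved.

Because of the compactness argument in Lemma~\ref{lem:stab}, we obtain no explicit value of $\Delta_0$. It would be good to have one, and to know whether the constant $c'$ in Theorem~\ref{thm2} can be chosen independently of $\varepsilon$. Finally, one may ask for the corresponding results on the conjecture of Brualdi and Quinn Massey~\cite{BQ}, which allows the two partite sets to have different maximum degrees.

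\end{document}
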